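# The growth of the correlation length of a supercooled liquid at a single rough wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a liquid in contact with a flat wall made of a frozen equilibrium configuration of the same liquid. Simulations show that the influence of such a wall reaches further on cooling. However, the rigorous relation between length and time scales that is known for glassy systems involves a different length, that of a closed cavity. We prove that one wall is enough. For homogeneous and isotropic equilibrium states of particle systems such as the truncated binary Lennard-Jones mixture, the static wall length $\xi_w$ bounds the cavity length: $\xi_c\le C\xi_w^3$ in two dimensions and $\xi_c\le\exp(C\xi_w^2)$ in three. The proof uses only symmetry and an area law for the mutual information. For Brownian dynamics we deduce that the relaxation time obeys $\ln\tau\le C\xi_w^6\ln\xi_w$ and $\ln\ln\tau\le C\xi_w^2$, respectively. Hence collective relaxation cannot arrest at a finite temperature unless the wall length diverges. Finally we show that the underlying information inequality is sharp up to a constant among systems with an area law, and that it has no analogue above three dimensions.

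## I. Introduction

A recurring idea in the theory of glass-forming liquids is that slow relaxation requires the cooperation of many particles, and hence a large length scale. Since pair correlations show no such length, it has to be found by other means. One of them is to perturb the liquid at a boundary and to observe how far the perturbation is felt.

Scheidler, Kob and Binder [1] did this with walls obtained by freezing part of an equilibrium configuration, which leaves the average structure unchanged (see also [2]). Their simulations gave dynamic lengths that grow on cooling. These were compatible with an Arrhenius law, although a divergence at a finite temperature could not be excluded. They also found that the coherent correlator decays to a plateau, whose dependence on the distance from the wall defines a slowly growing static length. Furthermore, two walls slowed the liquid down much more than a superposition would suggest. The same geometry has since been studied at lower temperatures [3,4] and realized with colloids [5].

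Rigorous work has followed another route. Bouchaud and Biroli [6] proposed freezing everything outside a spherical cavity. For discrete spins with Glauber dynamics, Montanari and Semerjian [7] proved that the resulting point-to-set length obeys $C_1\xi_c\le\tau\le\exp(C_2\xi_c^d)$. Their upper bound says nothing about a single wall. The exterior of a cavity contains a half-space, so that $\xi_w\le\xi_c$, and this inequality points in the wrong direction.

The difference between the geometries is real. In simulations the wall length is the smaller one and grows more slowly [8,9], and it has been debated whether two walls produce more static order than the sum of their separate effects [9,10]. Within random first order transition theory the problem is viewed as one of wetting. In terms of the configurational entropy $s_c$, Kac models give $\xi_w\propto-\ln s_c$ [11], whereas a replica calculation with self-induced disorder gives $\xi_w\propto s_c^{-1/2}$ in three dimensions [12]. These predictions presuppose a particular scenario. To our knowledge, no bound on $\xi_c$ or $\tau$ in terms of the length at one wall has been proved.

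Here we prove such bounds without assuming any scenario for the glass transition. Several earlier ideas enter. The area law for the mutual information of lattice Gibbs states is discussed in [13]. Den Hollander and Steif [14] showed that for Markov random fields a one-sided mixing condition, the K-property, implies triviality of the full tail. This is a qualitative relative of our result. Combining strong subadditivity with rotated copies of a region is familiar from quantum field theory [15], and spreading a deformation over many length scales goes back to arguments of Mermin–Wagner type [16].

The model is defined in Sec. II. In Sec. III we introduce a surface entropy, estimate it for a spherical cap, and use this estimate to compare a wall with a cavity. We then turn to relaxation times and films, and close with examples that show how far the comparison can be improved.

## II. Model and details of the calculation

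We consider finitely many species $\alpha$ of particles in $\mathbb R^d$, with $d=2$ or $3$. The pair potentials are continuous for $r>0$, vanish for $r\ge r_c$, and satisfy $|V(r)|\le v\,r^{-12}$. This includes the truncated and shifted mixture of Ref. [1]. The unit of length is a particle diameter.

Averages $\langle\cdot\rangle$ refer to an infinite-volume Gibbs state [17] with inverse temperature $\beta$, activities $\zeta_\alpha$, partial densities $\rho_\alpha$ and total density $\rho$. We take the state to be invariant under translations and rotations. (A translation-invariant Gibbs state becomes isotropic on averaging over rotations.) We assume that $\rho$ and

$$
M=\Big\langle\sum_{{\bf r}_i\in[0,1]^d}\ \sum_{j\ne i}|{\bf r}_i-{\bf r}_j|^{-12}\Big\rangle \tag{1}
$$

are finite. No decay of correlations is assumed.

Let $X_A$ be the configuration in a set $A$. For bounded $A$, let $O_A$ consist of the outside configuration $X_{A^c}$ together with the number of particles of each species in $A$. These are the data that are fixed in a cavity simulation. If $A\subset A'$, then $O_A$ determines $O_{A'}$. We write $|A|$ for the volume, $|\partial A|$ for the surface area, and $B_L$ for the ball of radius $L$ around the origin.

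Let $f$ be any observable with $0\le f\le1$ that depends only on the particles in $B_a$, where $a\ge1$. An example is the indicator that a small cell is occupied, as used in [3,8]. The wall is the half-space $P_z=\{x_d\le-z\}$, with $z\ge a$. The static correlations at a wall and in a cavity are

$$
q_w(z)={\rm Var}\,\langle f\,|\,X_{P_z}\rangle,\qquad q_c(L)={\rm Var}\,\langle f\,|\,O_{B_L}\rangle . \tag{2}
$$

Each is the connected overlap between a configuration and a copy that is re-equilibrated in the presence of the frozen particles. Both functions are non-increasing, and $q_w(z)\le q_c(z)$. As in [7], we define lengths by means of a threshold:

$$
\xi_w(\epsilon)=\inf\{z\ge a:q_w(z)\le\epsilon\},\qquad \xi_c(\epsilon)=\inf\{L\ge a:q_c(L)\le\epsilon\}. \tag{3}
$$

The dynamics is Brownian with unit diffusion constant. The particles in a set $W$ are frozen, and the others are reflected at its boundary. More precisely, we use the reversible semigroup $e^{-t\mathcal L}$ defined by the closure of the Dirichlet form

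$$
\mathcal E(u)=\Big\langle\sum_{{\bf r}_i\notin W}|\nabla_iu|^2\Big\rangle \tag{4}
$$

on bounded local functions that are smooth in the mobile positions [18]. With $\delta f=f-\langle f\rangle$, the correlator is $F_W(t)=\langle\delta f\,e^{-t\mathcal L}\delta f\rangle$. It is non-increasing in $t$. The bulk relaxation time $\tau(\epsilon)$ is the first time at which $F_\emptyset(t)\le\epsilon$.

Functions of the frozen particles are conserved, and so

$$
F_{P_z}(t)\ge q_w(z)\quad\text{for all }t. \tag{5}
$$

Equality is reached as $t\to\infty$ if the mobile liquid is ergodic. Thus $q_w$ is the real-space counterpart of the plateau $f_\infty(z)$ of Ref. [1].

Our main tool is relative entropy. For bounded $A$ and any data $Y$, let $K(A|Y)$ be the relative entropy of the conditional law of $X_A$ with respect to an ideal gas of densities $\rho_\alpha$, averaged over $Y$. Without conditioning we write $K(A)$. We have $K\ge0$ and the standard identities [19]

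$$
K(A|Y,Y')-K(A|Y)=I(X_A;Y'|Y)\ge0, \tag{6}
$$

$$
K(A\cup A'|Y)=K(A|Y)+K(A'|X_A,Y)\qquad(A\cap A'=\emptyset), \tag{7}
$$

where $I$ is the conditional mutual information. Hence $K$ increases with the set and with the conditioning.

A *region* will mean a bounded Borel set whose boundary has zero volume. Sets of zero volume contain no particles almost surely and will be ignored.

## III. Length scales and relaxation dynamics

### A. Area law

Given $X_{A^c}$, the configuration in $A$ has density

$$
\Xi^{-1}e^{\rho|A|}\prod_\alpha(\zeta_\alpha/\rho_\alpha)^{N_\alpha}e^{-\beta H_A}
$$

with respect to the ideal gas. Here $H_A$ includes the interaction with the outside. The grand partition function satisfies $\Xi\ge1$, because it contains the empty configuration. Since $\langle-H_A\rangle\le vM|A|$, averaging the logarithm gives

$$
K(A|X_{A^c})\le s|A|,\qquad s=\rho+\beta vM+\sum_\alpha\rho_\alpha\ln(\zeta_\alpha/\rho_\alpha). \tag{8}
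$$

Now let $A$ be a ball of radius at least 1 or a cube of side at least 1. Let $\Lambda$ be its inner boundary layer of thickness $r_c$. Given $X_\Lambda$, the rest of $A$ is independent of the outside. Therefore

$$
I(X_A;X_{A^c})=I(X_\Lambda;X_{A^c})\le K(\Lambda|X_{\Lambda^c})\le s\,r_c|\partial A|.
$$

Revealing the particle numbers adds at most their entropy. A non-negative integer variable of mean $n$ has entropy at most $\ln(1+n)+n\ln(1+1/n)\le2\sqrt n$. Since $2\sqrt{|A|}\le|\partial A|$ for the sets considered, we obtain

$$
I(X_A;O_A)\le\Upsilon|\partial A|,\qquad \Upsilon=s\,r_c+\sum_\alpha\sqrt{\rho_\alpha}. \tag{9}
$$

The constant $\Upsilon$ involves only local thermodynamic quantities and contains no correlation length. In Secs. III B–D, Euclidean invariance and Eqs. (6)–(9) are the only properties of the state that we use.

### B. Surface entropy

We first separate the extensive part of the entropy from the rest. Let $P$ be a half-space, and choose coordinates in which $P=\{x_d\le0\}$. Divide space into cubic cells of side $\eta$, with $1/\eta$ an integer, such that $P$ is a union of cells. Order the cells lexicographically, with $x_d$ as the leading coordinate, and let $\kappa^-$ be the union of all cells that precede the cell $\kappa$.

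By translation invariance, $k=\eta^{-d}K(\kappa|X_{\kappa^-})$ does not depend on $\kappa$. For a finite union $A$ of cells, we expand $K$ cell by cell with Eq. (7) and compare the conditionings with Eq. (6). This gives

$$
K(A)\le k|A|\le K(A|X_{A^c}),\qquad K(A|X_P)\le k|A|\ \text{ if }A\cap P=\emptyset. \tag{10}
$$

For a cube $Q$ of integer side $\ell$, Eqs. (9) and (10) yield $0\le k-K(Q)/\ell^d\le2d\Upsilon/\ell$. Thus $k=\lim K(Q)/\ell^d$. In particular $k$ is independent of $\eta$ and, by isotropy, of the orientation of $P$.

The three relative entropies in Eq. (10) all increase with $A$. For $K(A|X_{A^c})$ this follows from Eq. (7), since for $A'\subset A$

$$
K(A|X_{A^c})=K(A\setminus A'|X_{A^c})+K(A'|X_{A'^c}).
$$

Approximating a region by cells from outside or inside and letting $\eta\to0$, we see that Eq. (10) holds for all regions.

We define the surface entropy and its conditional version by

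$$
S(A)=k|A|-K(A),\qquad S(A|A')=k|A\setminus A'|-K(A\setminus A'\,|\,X_{A'}). \tag{11}
$$

Equations (6) and (7) give strong subadditivity in the form

$$
S(A|A')\le S(A|A\cap A')=S(A)-S(A\cap A'). \tag{12}
$$

From Eqs. (9) and (10) we have

$$
S(A)\ge0,\qquad S(A|P)\ge0,\qquad S(B_r)\le\Upsilon|\partial B_r|\quad(r\ge1). \tag{13}
$$

Two further properties will be needed. The first is that for any region $A$,

$$
S(G)\le S(A)\quad\text{if }G\subset A\text{ and }G\text{ is convex}. \tag{14}
$$

Indeed, Eqs. (12) and (13) show that $S(A\cap P)\le S(A)$ for every half-space $P$. The closure of $G$ is an intersection of countably many half-spaces. Intersecting $A$ with the first $n$ of them gives regions $A_n\supset G$ with $S(A_n)\le S(A)$ and $|A_n\setminus G|\to0$. By Eqs. (7) and (8), $S(A_n)\ge S(G)-s|A_n\setminus G|$, and Eq. (14) follows.

The second property connects the surface entropy with cavities. Let $U$ be a region disjoint from $P$, let $\ell\ge1$ be an integer, and suppose that $B_L$ contains all points within distance $\sqrt d\,\ell$ of $U$. Then

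$$
I(X_U;O_{B_L}|X_P)\le S(U|P)+\frac{2d\Upsilon|U|}{\ell}. \tag{15}
$$

To prove this, take a cell $\kappa$ outside $P$ that meets $U$. There are $(\ell/\eta)^d$ cubes $Q$ of side $\ell$ that are made of cells and contain $\kappa$. They all lie in $B_L$. For each of them the pair $(X_{\kappa^-\cap Q},O_Q)$ determines $(X_{\kappa^-},O_{B_L})$, so that

$$
K(\kappa|X_{\kappa^-},O_{B_L})\le K(\kappa|X_{\kappa^-\cap Q},O_Q).
$$

Sum this inequality over $Q$. By translation invariance, the right-hand sides are the terms in the expansion (7) of $K(Q|O_Q)$ for one fixed cube. By Eqs. (9) and (10), $K(Q|O_Q)\le k\ell^d+2d\Upsilon\ell^{d-1}$. Hence

$$
K(\kappa|X_{\kappa^-},O_{B_L})\le(k+2d\Upsilon/\ell)\,\eta^d .
$$

We now sum over the cells that cover $U$, use $P\subset\kappa^-$, and let $\eta\to0$. The result is $K(U|X_P,O_{B_L})\le(k+2d\Upsilon/\ell)|U|$. Subtracting $K(U|X_P)$ gives Eq. (15).

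It remains to find a bump $U$ on the wall that covers $B_a$ and has a small surface entropy.

### C. Entropy of a spherical cap

Let $\gamma(r,h)$ be the decrease of $S$ when a cap of height $h$ is cut off a ball of radius $r$. By symmetry it depends neither on the position of the ball nor on the direction of the cap. We claim that for every $R\ge1$ and $0<h\le R$ there is a radius $r\in[R,2R]$ with

$$
\gamma(r,h)\le
\begin{cases}
18\,\Upsilon h^{3/2}R^{-1/2}, & d=2,\\
32\pi\,\Upsilon h^2, & d=3.
\end{cases} \tag{16}
$$

Suppose that $B_r$ has $N$ disjoint caps of height $h$, and remove them one after another. Each removal lowers $S$ by the surface entropy of the cap conditioned on what remains. What remains is a subset of the ball minus that cap, so by Eq. (6) the decrease is at least $\gamma(r,h)$. The final set contains $B_{r-h}$. Equation (14) therefore gives

$$
N\gamma(r,h)\le S(B_r)-S(B_{r-h}). \tag{17}
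$$

The angular radius $\theta\le\pi/2$ of a cap satisfies $\cos\theta=1-h/r$, and so $\sin^2\theta\le2h/r$. On a circle there is room for $\lfloor\pi/\theta\rfloor\ge\pi/(2\theta)\ge1/\sin\theta$ caps. On a sphere, take a maximal disjoint family. The caps with the same centers and angular radius $2\theta$ cover the sphere, so their number is at least $2/(1-\cos2\theta)=1/\sin^2\theta$. In both cases we can take

$$
N\ge(R/2h)^{(d-1)/2}. \tag{18}
$$

Finally, $S(B_r)$ is non-negative and non-decreasing in $r$. Hence

$$
\frac1R\int_R^{2R}\big[S(B_r)-S(B_{r-h})\big]\,dr\le\frac hR\,S(B_{2R})\le\frac hR\,\Upsilon|\partial B_{2R}|. \tag{19}
$$

Choose an $r$ at which the integrand does not exceed its mean. Equations (17)–(19) then give Eq. (16).

### D. Static length scales

We can now state the central result. Put $Z=z+a$, and let

$$
\Delta(z,L)=
\begin{cases}
84\,\Upsilon Z^{3/2}L^{-1/2}, & d=2,\ L\ge6Z,\\[1mm]
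\dfrac{421\,\Upsilon Z^2}{\lfloor\log_8(L/3Z)\rfloor}, & d=3,\ L\ge24Z.
\end{cases} \tag{20}
$$

**Theorem 1.** *For all $z\ge a\ge1$ and all $L$ in the stated range,*

$$
I(X_{B_a};O_{B_L}|X_{P_z})\le\Delta(z,L), \tag{21}
$$

$$
q_c(L)\le q_w(z)+\tfrac12\Delta(z,L). \tag{22}
$$

In words, once one wall is known, closing the cavity at a large distance reveals almost nothing more about the particles near that wall.

*Proof of Eq. (21) for $d=2$.* Put $R=L/6$ and take $r$ from Eq. (16) with $h=Z$. Place a disc of radius $r$ with its highest point at $(0,a)$, so that it contains $B_a$. Its part $U$ above the wall is a cap of height $Z$, and Eq. (12) gives $S(U|P_z)\le\gamma(r,Z)$.

The half-width of $U$ is at most $2\sqrt{RZ}$. Hence $|U|\le4Z^{3/2}R^{1/2}$ and $U\subset B_{3R}$. We may therefore use Eq. (15) with $\ell=\lceil R\rceil$, which gives

$$
I(X_U;O_{B_L}|X_{P_z})\le(18+16)\,\Upsilon Z^{3/2}R^{-1/2}\le\Delta(z,L).
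$$

Since $B_a\subset U$, this proves Eq. (21).

*Proof of Eq. (21) for $d=3$.* Here the bound (16) does not decrease with $R$, so a single cap is of no use. We stack many thin caps instead. Put

$$
n=\lfloor\log_8(L/3Z)\rfloor,\qquad\delta=Z/n,\qquad R_j=2Z\,4^j\quad(0\le j\le n).
$$

Choose $r_j\in[R_j,2R_j]$ from Eq. (16) with $h=2\delta$. Then $r_{j+1}\ge2r_j$. Let $D_j$ be the ball of radius $r_j$ whose highest point is $(0,0,a-j\delta)$. Thus $B_a\subset D_0$ and $D_n\subset P_z$.

If its top cap of height $2\delta$ is removed, $D_j$ lies inside $D_{j+1}$. To see this, consider the horizontal section at a depth $y\in[2\delta,2r_j]$ below the top of $D_j$. Its squared radius is $y(2r_j-y)$. For $D_{j+1}$ the squared radius at the same level is

$$
(y-\delta)(2r_{j+1}-y+\delta)\ge\frac y2(4r_j-y)\ge y(2r_j-y).
$$

Let $A_j=P_z\cup D_j\cup\dots\cup D_n$ and $U=A_0\setminus P_z$. The set $D_j\cap A_{j+1}$ contains the truncated ball just described, which is convex. The chain rule and Eqs. (12), (14) and (16) thus give

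$$
S(U|P_z)=\sum_{j=0}^{n-1}S(D_j|A_{j+1})\le\sum_{j=0}^{n-1}\gamma(r_j,2\delta)\le\frac{128\pi\Upsilon Z^2}{n}. \tag{23}
$$

The bump $U$ lies in a cylinder of height $Z$ and radius $\sqrt{R_nZ}$. Hence $|U|\le\pi R_nZ^2$ and $U\subset B_{R_n}$. We take $\ell=\lceil nR_n\rceil$ in Eq. (15). This is allowed because

$$
R_n+\sqrt3\,\ell\le3nR_n\le3Z\,8^n\le L.
$$

The second term of Eq. (15) is then at most $6\pi\Upsilon Z^2/n$. Since $134\pi<421$ and $B_a\subset U$, Eq. (21) follows.

*Proof of Eq. (22).* Let $f_1=\langle f|X_{P_z}\rangle$ and $f_2=\langle f|X_{P_z},O_{B_L}\rangle$. Then

$$
q_c(L)\le{\rm Var}f_2=q_w(z)+\langle(f_2-f_1)^2\rangle .
$$

By Pinsker's inequality [19], the squared difference between the means of a function $0\le f\le1$ in two distributions is at most half their relative entropy. The last term is therefore at most $\frac12I(X_{B_a};O_{B_L}|X_{P_z})$. ∎

We now choose $L$ such that $\Delta\le2\epsilon$ and let $z$ decrease to $\xi_w(\epsilon)$. With $Z_\epsilon=\xi_w(\epsilon)+a$, the result is

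$$
\xi_w(2\epsilon)\le\xi_c(2\epsilon)\le L_\epsilon\equiv
\begin{cases}
\max\{6Z_\epsilon,\ (42\Upsilon/\epsilon)^2Z_\epsilon^3\}, & d=2,\\[1mm]
24Z_\epsilon\exp(438\,\Upsilon Z_\epsilon^2/\epsilon), & d=3.
\end{cases} \tag{24}
$$

Thus, as long as $\Upsilon$ stays bounded, one of the two lengths diverges at some threshold if and only if the other does. Letting first $L$ and then $z$ tend to infinity in Eq. (22) also shows that $q_c(\infty)=q_w(\infty)$. Any long-range order that a cavity can detect, amorphous or not, is detected with the same amplitude by one wall.

### E. Structural relaxation times

To pass from lengths to times we need an upper bound of the type proved in [7]. That theorem does not cover continuous positions, singular forces or conserved particle numbers, so we give a separate argument. In this subsection $C$ and $c$ denote positive constants that may change from line to line. They depend only on $\epsilon$, on $r_c$, and on upper bounds for $\beta v$, $\rho$ and $M$.

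**Theorem 2.** *Let $0<\epsilon<1$ and $L\ge2$, and let the frozen set $W$ be disjoint from $B_L$. Then*

$$
F_W(t)\le q_c(L)+\epsilon\qquad\text{for }t\ge\exp(CL^d\ln L). \tag{25}
$$

*Proof.* Fix $O_{B_L}$ and label the $N$ particles in the cavity. Their positions $x\in B_L^N$ have the law $\nu\propto e^{-\beta H(x)}dx$. Let

$$
\Phi(x)=\sum_{i<j}|x_i-x_j|^{-12}+\sum_{i,e}|x_i-e|^{-12},
$$

where $e$ runs over the particles in $B_{L+r_c}\setminus B_L$. Then $|H|\le v\Phi$.

Let $N'$ be the number of particles in $B_{L+r_c}$. The mean of $N'+\Phi$ is at most $CL^d$. By Markov's inequality there is an $E=CL^d$ such that the event $\mathcal G=\{N'+\Phi\le E\}$ fails with probability at most $\epsilon/2$. In the next two steps we assume $1\le N\le N'\le E$, since otherwise Eq. (27) below is trivial.

*Step 1: a path to a reference configuration.* Choose distinct sites $p_1,\dots,p_N$ of a cubic lattice of spacing $b=L/(8\lceil N^{1/d}\rceil)\ge c$ inside $[3L/8,L/2]\times[0,L/8]^{d-1}$. We connect any $x\in\mathcal G$ to $p$.

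First replace $x$ by $\lambda x$, with $\lambda$ decreasing from 1 to $1/8$. Distances within the cavity shrink by at most a factor 8. Distances to outside particles shrink by at most a factor 2. Indeed, $|\lambda x_i-e|\ge(1-\lambda)|x_i|$, and hence $|x_i-e|\le2|\lambda x_i-e|$.

Next move the particles one at a time, always taking the remaining particle with the largest first coordinate. Move it in the first coordinate direction until this coordinate equals $L/4$. Its distances to the remaining particles do not decrease on the way. Then move it within this plane to a lattice corridor that passes its site $p_i$ at distance $b/2$, along this corridor, and finally onto $p_i$. It stays in $B_{3L/4}$ and keeps a distance of at least $b/2$ from all other sites. After it has reached the plane, it also keeps a distance of at least $L/8$ from the remaining particles.

Along the whole path,

$$
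\Phi\le8^{12}E+CNb^{-12}+CN'^2L^{-12}\le E'\equiv CL^d, \tag{26}
$$

where we take $E'\ge1$. The total distance travelled is at most $CNL$.

*Step 2: a Poincaré inequality on $\mathcal G$.* Put $\sigma=E'^{-1/12}/4$ and

$$
\Omega(x)=\{y\in B_L^N:|y_i-x_i|\le\sigma\text{ for all }i\}.
$$

If $\Phi(x)\le E'$, all distances that enter $\Phi(x)$ are at least $4\sigma$, and so $\Phi\le2^{12}E'$ on $\Omega(x)$.

For a smooth function $u$, let $m(x)$ be its Lebesgue mean over $\Omega(x)$, and let

$$
J=\int_{\Phi\le2^{12}E'}|\nabla u|^2dy .
$$

The Poincaré constant of a convex set is at most its squared diameter divided by $\pi^2$ [20]. Hence $\int_{\Omega(x)}(u-m(x))^2dy\le N\sigma^2J$ at every point $x$ of the path.

Consider two points $x,x'$ of the path with $|x_i-x_i'|\le\sigma/2$ for all $i$. The sets $\Omega(x)$ and $\Omega(x')$ overlap in a volume of at least $\omega=|B_{\sigma/4}|^N$. Integrating over the overlap gives

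$$
(m(x)-m(x'))^2\le4N\sigma^2J/\omega .
$$

At most $CNL/\sigma$ such steps lead from any $x\in\mathcal G$ to $p$. Moreover, $\mathcal G$ is covered by at most $(CL/\sigma)^{dN}$ sets $\Omega(x)$ with $x\in\mathcal G$. Since $N\le CL^d$ and $\ln(1/\sigma)\le C\ln L$, we conclude that

$$
\int_{\mathcal G}(u-m(p))^2dx\le\exp(CL^d\ln L)\,J .
$$

On both domains of integration $|\beta H|\le CL^d$. We can therefore restore the Boltzmann weight, whose normalization cancels:

$$
\nu\big(1_{\mathcal G}(u-m(p))^2\big)\le\Theta\,\nu(|\nabla u|^2),\qquad\Theta=\exp(CL^d\ln L). \tag{27}
$$

*Step 3: decay of the correlator.* This step is in the spirit of weak Poincaré inequalities [21]. Let $g=1_{\mathcal G}\,[f-\nu(f|\mathcal G)]$, with $g=0$ if $\nu(\mathcal G)=0$. Then $\nu(g)=0$ and $\langle g\,\delta f\rangle=\langle g^2\rangle\le1/4$.

We apply the Cauchy–Schwarz inequality and Eq. (27) in the cavity, and then average over $O_{B_L}$. This gives

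$$
|\langle gu\rangle|\le\tfrac12\sqrt{\Theta\,\mathcal E(u)}, \tag{28}
$$

which extends by closure to the whole domain of $\mathcal E$. Furthermore ${\rm Var}_\nu f\le\nu(g^2)+\nu(\mathcal G^c)$, and therefore

$$
\langle(\delta f-g)^2\rangle={\rm Var}f-\langle g^2\rangle\le q_c(L)+\epsilon/2 . \tag{29}
$$

Now take $u=e^{-t\mathcal L}\delta f$. The spectral theorem gives $\langle u^2\rangle\le F_W(t)$ and $\mathcal E(u)\le1/(8et)$. Hence

$$
F_W(t)=\langle(\delta f-g)u\rangle+\langle gu\rangle\le\tfrac12\big[q_c(L)+\epsilon/2\big]+\tfrac12F_W(t)+\tfrac12\sqrt{\Theta/(8et)} .
$$

For $t\ge\Theta/\epsilon^2$ this implies Eq. (25). ∎

Combining Eq. (24) with Eq. (25) for $W=\emptyset$, we arrive at the relation between the bulk relaxation time and the static length at one wall:

$$
\tau(3\epsilon)\le
\begin{cases}
\exp\big(CZ_\epsilon^6\ln Z_\epsilon\big), & d=2,\\[1mm]
\exp\big[\exp(CZ_\epsilon^2)\big], & d=3,
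\end{cases}
\qquad Z_\epsilon=\xi_w(\epsilon)+a. \tag{30}
$$

Here $C$ depends also on an upper bound for $\Upsilon$.

The result carries over to a dynamic length. In analogy with the length $\xi_{\max}$ of Ref. [1], let $\xi_{\rm dyn}(\epsilon)$ be the infimum of all $z\ge a$ such that $F_{P_z}(t)-F_\emptyset(t)\le\epsilon$ at all times. If the bulk correlator decays to zero, Eq. (5) gives $\xi_{\rm dyn}(\epsilon)\ge\xi_w(\epsilon)$. Equation (30) then also holds with $\xi_{\rm dyn}$ in place of $\xi_w$.

### F. Films with a finite thickness

Consider a film of thickness $D$ centered at the origin, i.e. $W=\{|x_d|\ge D/2\}$, and let $q_{\rm film}(D)={\rm Var}\langle f|X_W\rangle$. The set $W$ contains a half-space and lies outside $B_{D/2}$. For every $z$ that is admissible in Eq. (20) with $L=D/2$, we therefore have

$$
q_w(D/2)\le q_{\rm film}(D)\le q_w(z)+\tfrac12\Delta(z,D/2). \tag{31}
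$$

Moreover, Theorem 2 is uniform in $W$. If $D>2L_\epsilon$, the correlator at the center of the film falls to $3\epsilon$ within the time on the right-hand side of Eq. (30). The same is true for a pore or any other frozen environment whose distance from the origin exceeds $L_\epsilon$. Thus, however non-linearly several walls act together, the profile at one wall limits the size of a system that they can freeze.

### G. Sharpness of the bounds

The proof of Theorem 1 applies unchanged to discrete spins on random sites, provided that the joint law is Euclidean invariant and that Eqs. (8) and (9) hold with some constants $s$ and $\Upsilon$. The sites and any other geometric data then form a known environment. Entropies and variances are computed for a given environment and averaged afterwards. The reference measure is uniform on the spins, and $O_A=X_{A^c}$. For a finite alphabet and a finite density of sites, Eq. (8) is automatic. We now show that within this class Eq. (21) cannot be improved.

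**Two dimensions.** Scatter discs of radius $R>1$ with Poisson centers of density $1/R$, and give each disc an independent fair bit. On each circle place two antipodal sites, in a random direction, whose spins display that bit. Add Poisson probe sites of unit density. The spin of a probe is the sum modulo 2 of the bits of all discs that contain it. The discs and sites form the environment.

Let $A$ be a disc or a square. The spins inside and outside $A$ are independent once we fix the bits of the circles that meet $\partial A$ and the total parity of the discs that contain $A$. The mean number of intersections of circles with $\partial A$ is $4|\partial A|$. Hence

$$
I(X_A;X_{A^c})\le(1+4|\partial A|)\ln2,
$$

and Eq. (9) holds with $\Upsilon=3$ for all $R$.

Let $a=1$. Let $f$ be the spin of the probe in $B_1$ that is nearest to the origin, with $f=0$ if there is none. For $L<R$ every bit is displayed outside $B_L$, so $f$ is determined by $O_{B_L}$. It is a fair bit whenever the probe exists and is covered by a disc. Thus $q_c(L)\ge(1-e^{-\pi})^2/4>0.2$.

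On the other hand, $f$ is independent of the wall if some disc contains the probe and misses $P_z$. For $z-1\le R$, the possible centers of such discs fill a circular segment of area at least $(z-1)^{3/2}R^{1/2}$. Therefore

$$
q_w(z)\le\tfrac14\exp\big[-(z-1)^{3/2}R^{-1/2}\big]. \tag{32}
$$

It follows that $\xi_w(0.1)\le1+R^{1/3}$, whereas $\xi_c(0.2)\ge R$. The exponent 3 in Eq. (24) is thus optimal. The power $1/3$ is also the one known for the wetting layer of the two-dimensional Ising model in a weak field (see the discussion in [12]).

**Three and more dimensions.** For any $z=a\ge4$ and $L\ge48a$ we construct a system with

$$
I(X_{B_a};O_{B_L}|X_{P_a})\ge
\begin{cases}
c\,\Upsilon a^2/\ln(L/a), & d=3,\\
c\,\Upsilon a, & d\ge4.
\end{cases} \tag{33}
$$

In the rest of this subsection $c$ and $C$ depend only on $d$. For $d=3$ this matches Eq. (21) up to a constant. For $d\ge4$ it excludes any bound that decays with $L$. The construction borrows from linear network coding [22] and from networks of perfect tensors [23].

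Join all pairs of vertices of $\eta\mathbb Z^d$ whose distance is at most 4. Here $\eta$ is small and $10L/\eta$ is an integer. Each vertex has $2m\le C\eta^{-d}$ bonds. Divide the lattice into cubic blocks of side $10L$, and cut every bond between different blocks into two separate loose ends.

Every bond and every loose end carries a symbol from the field with $p$ elements, where $p$ is prime. The spin of a vertex is the list of its $2m$ symbols. We require this list to lie in the row space of an $m\times2m$ matrix whose $m\times m$ minors are all non-zero. These matrices may vary within a block but are repeated from block to block. All allowed configurations have equal weight. A uniformly random shift and rotation of the whole structure serves as the environment.

The spins on the two sides of $\partial A$ are independent given the symbols on the bonds that join them. The mean number of these bonds is at most $8m\eta^{-d}|\partial A|$. Thus Eq. (9) holds with $\Upsilon=C\eta^{-2d}\ln p$.

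Almost surely no bond is horizontal. At each vertex the $m$ lower symbols are then free and determine the $m$ upper ones linearly. Consequently the downward loose ends, which we call sources, are independent and uniform, and they determine the block. The wall is determined by the sources attached to its own vertices.

With probability at least $(3/5)^d$, the ball $B_L$ lies in one block and contains no vertex with a loose end. On this event $O_{B_L}$ determines $X_{B_a}$. The conditional mutual information is then the entropy of $X_{B_a}$ given the wall. It is at least $\ln p$ times the rank of the linear map from the sources attached above the wall to $X_{B_a}$.

We choose the matrices so that this rank is at least the maximal number of bond-disjoint ascending paths from these sources to $B_a$. To see that this is possible, fix such a family of paths. The corresponding minor of the linear map is a rational function of the matrix entries. It is not identically zero, since it equals $\pm1$ if every vertex merely permutes its symbols along the paths. Only finitely many such functions occur as the position and orientation of the block vary. We pick integer entries at which all of them, and all $m\times m$ minors, are non-zero, and then take $p$ sufficiently large.

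By Menger's theorem, the maximal number of paths equals the smallest number of bonds and loose ends whose removal blocks all of them. If there is a random path that uses each bond with probability at most $w$, this number is at least $1/w$.

To construct such a path, put $t_j=\lambda(j+a)^{2-d}$ for $0\le j\le\lceil20dL\rceil$. For $d\ge4$ take $\lambda=1$. For $d=3$ fix $\lambda$ by $\sum_jt_j=a/2$, so that $\lambda\ge ca/\ln(L/a)$. In both cases $t_j\le1$ and $\sum_jt_j\le a/2$.

Choose a horizontal unit vector ${\bf e}$ and a height $h\in[0,a/2]$, uniformly and independently. Lay off consecutive vertical intervals of lengths $t_0,t_1,\dots$ downward from $h$. Let the $j$-th box be the product of the $j$-th interval with the horizontal unit ball around $(a/2+j){\bf e}$. For small $\eta$ it contains at least $ct_j\eta^{-d}$ vertices. Pick one vertex uniformly and independently from each box.

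Consecutive vertices are at most $\sqrt{13}<4$ apart. They form a descending path that starts in $B_a$, stays above the wall and leaves the block. We stop it at the first loose end, which is a source.

A given vertex can belong to the $j$-th box for at most three values of $j$. For each of them, it does so with probability at most $C(j+a)^{2-d}t_j/a$. A given bond is therefore used with probability at most

$$
C\max_j\ (j+a)^{2-d}\,\frac{t_j}{a}\,\frac{\eta^{2d}}{t_jt_{j+1}}\le\frac{C\eta^{2d}}{a\lambda}.
$$

The rank is thus at least $ca\lambda\eta^{-2d}$, which proves Eq. (33). The large value of $\Upsilon$ plays no role. If the structure is kept only with a small probability, recorded in the environment, both sides of Eq. (33) are multiplied by that probability, and we can arrange $\Upsilon=1$.

## IV. Summary and conclusion

We have shown that the static correlations at one frozen amorphous wall control those in a film, a pore or a closed cavity. The reason is that a wide, shallow bump on the wall carries little surface entropy. In two dimensions one circular cap suffices. In three dimensions a stack of caps on logarithmically many scales is needed, and in higher dimensions the area law alone gives no such control.

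Together with the dynamical estimate, this settles in one direction a question that the data of Ref. [1] had to leave open. Suppose that the collective relaxation time diverges at a temperature $T_0>0$, while the densities, the activities and $M$ remain bounded. Then the static length at a single wall diverges as well, and so does $\xi_{\rm dyn}$ if the liquid is ergodic above $T_0$. A Vogel–Fulcher law in three dimensions, for example, requires $\xi_w\ge c\,|\ln(T-T_0)|^{1/2}$ close to $T_0$. Conversely, if the wall lengths defined here obey an Arrhenius law, the relaxation time has no divergence at any positive temperature.

Some limitations should be kept in mind. Our lengths are defined by thresholds for local collective observables and are not identical to the fit parameters of the incoherent scattering function. The constants are too large to constrain present simulations numerically. Theorem 1 is independent of the dynamics, but Theorem 2 has been proved only for Brownian motion. For a liquid that is metastable with respect to a crystal, Theorem 1 applies to the extent that the liquid is described by an isotropic state that obeys Eqs. (8) and (9).

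Finally, the examples of Sec. III G are not pair-potential liquids, and in three dimensions they establish the sharpness of Eq. (21) only. Whether a Lennard-Jones mixture obeys a power-law relation between $\xi_w$ and $\xi_c$, as the picture of Ref. [12] suggests, remains open.
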